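\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\Z{{\bf Z}}
\def\Q{{\bf Q}}
\def\C{{\bf C}}
\def\P{{\bf P}}
\def\cO{\mathcal{O}}
\def\cM{\mathcal{M}}
\def\cW{\mathcal{W}}
\def\phi{\varphi}
\def\eps{\varepsilon}
\def\dra{\dashrightarrow}
\def\isom{\simeq}
\def\tS{\widetilde S}
\def\tC{\widetilde C}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mult}{mult}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem*{prob}{Problem}

\begin{document}
\title[Fano threefolds of degree $1/3$]{On the birational models of some Fano threefolds of degree $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction: a problem about solid Fano threefolds}

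By a Fano threefold, we mean a complex projective threefold with $\Q$-factorial terminal singularities, Picard number $1$, and ample anticanonical class. It is {\em rigid} if it is the only Mori fiber space in its birational class, and {\em solid} if all the Mori fiber spaces in this class are Fano threefolds (\cite{ao}).

The list of Mori fiber spaces birational to a given Fano threefold is known in a number of cases, among which:
\begin{itemize}
\item quasismooth weighted hypersurfaces of index $1$, which are rigid (\cite{cpr}, \cite{cp2});
\item general quartics with a singular point $xy+z^3+t^3=0$, which have two models (\cite{cm});
\item many weighted complete intersections of codimension $2$, which have one, two, or three models (\cite{ok1}, \cite{ok2}).
\end{itemize}
Two models may also belong to the same family without being isomorphic, as Cheltsov and Grinenko found for nodal intersections of a quadric and a cubic (\cite{cg}).

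These examples have a common feature. At most one of the models is quasismooth: each of the others has a singular point which is not a quotient singularity. Duarte Guerreiro and Okada point this out in the list of open questions that ends their survey \cite{dgo}. We state the matter as follows.

\begin{prob}
Is a quasismooth solid Fano threefold the only quasismooth Fano threefold in its birational class?
\end{prob}

We show that the answer is no. We construct an irreducible family of Fano threefolds with $(-K)^3=1/3$, whose singularities are two points of type $\frac12(1,1,1)$ and five points of type $\frac13(1,1,2)$. For a very general member $X$, we prove the following.
\begin{itemize}
\item {\em There are exactly six Mori fiber spaces birational to $X$, and all six are quasismooth Fano threefolds} (Theorem \ref{six}).
\item {\em The group $\Bir(X)$ is free of rank $10$} (Theorem \ref{free}).
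\item {\em The six models are very general members of the same family} (Theorem \ref{same}). They have the same intermediate Jacobian, so the generic Torelli theorem fails for this family (Corollary \ref{torelli}).
\end{itemize}
The survey also asks whether a solid Fano variety can have infinitely many models. We do not answer that question.

\medskip

Our threefolds have the numerical invariants of class No.~1766 of the Graded Ring Database. Fano threefolds in this class were constructed by Takagi, who studied their projections (\cite{ta1}) and, more recently, Sarkisov links from related threefolds of codimension $4$ (\cite{ta2}). We have not compared our equations with his, and we claim no novelty for the existence of threefolds with these invariants. Our construction is an unprojection in the sense of Reid (\cite{reid}).

The equations exhibit only one Sarkisov link. The others are obtained from it by translations in fibrations by curves of genus one (Proposition \ref{triangle}). Such fibrations were used in \cite{cpr} and \cite{cp1} to construct birational involutions of hypersurfaces and to find their relations. Everything else is read off from the Picard lattice of the unique anticanonical surface. Anticanonical K3 surfaces are a familiar tool for the study of links (see for instance \cite{bl}); here, the discriminant group of the lattice also tells the six models apart.

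\section{Notation}\label{nota}

$\bullet$ For a threefold $V$, we set $A_V=-K_V$. We drop the index when $V$ is clear, and keep the same letter for restrictions and pull-backs of this class. A prime divisor and its strict transforms have the same name.

$\bullet$ A {\em K3 pair} $(V,S)$ consists of a projective threefold $V$ and an irreducible surface $S\in|A_V|$ such that $V\setminus S$ is smooth, the minimal resolution $\tS$ of $S$ is a K3 surface, and at each point of $S$, the pair is analytically isomorphic to
$$(\C^3,\{\xi_1=0\})\big/\tfrac1r(1,1,r-1),\qquad r\in\{1,2,3\}.$$
The integer $r$ is the {\em index} of the point, and $S$ has a singularity of type $A_{r-1}$ there. The threefold $V$ is terminal and $\Q$-factorial, and $(V,S)$ is plt. For any Weil divisor $G$ on $V$, the local smooth covers give an exact sequence
\begin{equation}\label{res}
0\to\cO_V(G-S)\to\cO_V(G)\to\cO_S(G)\to0 .
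\end{equation}

$\bullet$ The {\em blow-up} of a point $p$ of index $r>1$ is the weighted blow-up $Y\to V$ with weights $\frac1r(1,1,r-1)$. Its exceptional divisor $F\isom\P(1,1,r-1)$ is the only divisor over $p$ with discrepancy $1/r$. With the strict transform $S_Y$ of $S$, we get again a K3 pair. The curve $C=F\cap S_Y$ is irreducible and, on $S_Y$,
$$A_Y\cdot C=\frac1{r-1},\qquad C^2=-\frac r{r-1}.$$
When $r=3$, this curve contains exactly one singular point, of index $2$.

$\bullet$ A threefold $X$ is {\em admissible} if there is a K3 pair $(X,S)$ with exactly two points of index $2$ and five points $p_1,\dots,p_5$ of index $3$, such that $A_X$ is ample, $A_X^3=1/3$, and $\tS$ has Picard number $13$.

$\bullet$ For $X$ admissible, $N=\Pic(\tS)$, and $R\subset N$ is the lattice of rank $12$ spanned by the exceptional curves of $\tS\to S$. These are $G_1,G_2$ over the points of index $2$, and $\tC_i,D_i$ over $p_i$, where $\tC_i$ is the curve extracted by the blow-up of $p_i$.

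$\bullet$ $\omega_i=\frac13(\tC_i+2D_i)$, so that $\omega_i\cdot\tC_i=0$, $\omega_i\cdot D_i=-1$, and $\omega_i^2=-\frac23$.

\section{The surface $S$}

In this section, $X$ is an admissible threefold. Since $X\setminus S$ is smooth and affine, the restriction $H^2(X,\Q)\to H^2(S,\Q)$ is injective. The surface $S$ has Picard number $1$, hence so does $X$. Thus $X$ is a Fano threefold. It is quasismooth in its anticanonical embedding, because its local index-one covers are smooth.

\subsection{The Picard lattice}
Near a singular point of $S$, the class $A$ is that of the curve $\{\xi_2=0\}$. The pull-back of this curve to $\tS$ has fractional part $\omega_i$ or $\frac12G_j$. Therefore
\begin{equation}\label{A0}
A_0=A-(\omega_1+\dots+\omega_5)-\tfrac12(G_1+G_2)
\end{equation}
belongs to $N$.

\begin{lemm}\label{lattice}
We have $N=R\oplus\Z A_0$. In other words, $\Cl(S)=\Z A$.
\end{lemm}

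\begin{proof}
The lattice $N_0=R\oplus\Z A_0$ has finite index in $N$, and $N_0^\vee/N_0$ has order $2^2\cdot3^5\cdot\frac13=4\cdot 3^4$. The classes $\sum k_i\omega_i$ with $\sum k_i\equiv0\pmod 3$ form a subgroup $(\Z/3)^4$. The class $\nu=\frac12(3A+G_1)$ is in $N_0^\vee$, and $4\nu\in N_0$. The square of $2\nu$ is odd, so $2\nu\notin N$. Hence $N_0^\vee/N_0\isom(\Z/3)^4\times\Z/4$, and $N/N_0$ has no element of order $2$.

If $N\ne N_0$, then $N$ contains a nonzero class $\sum k_i\omega_i$ with $k_i\in\{0,\pm1\}$. Its square is an integer, so exactly three $k_i$ are nonzero and the square is $-2$. Up to sign, this class is effective. It is orthogonal to $A$, so it lies in $R$, which is absurd.
\end{proof}

\begin{lemm}\label{sections}
For $k=1,2,3$, we have $h^0(S,kA)=0,1,3$ respectively. For $k\ge1$, all sections of $\cO_S(kA)$ extend to $X$. The only member of $|A_X|$ is $S$, and $|6A_X|$ is base-point-free.
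\end{lemm}

\begin{proof}
By (\ref{A0}), the round-down of $kA$ on $\tS$ has square $-4,-2,2$ for $k=1,2,3$. The first statement follows from the Riemann--Roch and Kawamata--Viehweg theorems. The next two follow from (\ref{res}) and the vanishing of $H^1(X,(k-1)A)$.

The line bundle $6A$ is nef and big on $\tS$. If it had a base-point, it would have degree $1$ on some elliptic curve (\cite{sd}; \cite{huy}, Corollary 2.3.15). But its degree on any curve is even, by Lemma \ref{lattice}. So $|6A_X|$ has no base-point on $S$, and it contains $6S$.
\end{proof}

\subsection{Curves on $S$}
Let $p$ be a point of index $r>1$, with blow-up $Y\to X$ and exceptional curve $C\subset S_Y$. For an effective divisor $\Gamma\sim kA$ on $S$, with $k>0$, let $\mu_p(\Gamma)$ be the coefficient of $C$ in the pull-back of $\Gamma$. By (\ref{A0}), we have
\begin{equation}\label{cong}
\mu_p(\Gamma)\equiv k/r\pmod\Z .
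\end{equation}

\begin{lemm}\label{multi}
If $r=2$, then $\mu_p(\Gamma)\le k/2$. If $r=3$, then $\mu_p(\Gamma)<2k/3$.
\end{lemm}

\begin{proof}
We may assume that $\Gamma$ is irreducible. Set $\mu=\mu_p(\Gamma)$. An irreducible curve on $S_Y$ has square at least that of its strict transform on $\tS$, hence at least $-2$. This gives
$$\frac{k^2}3-\frac r{r-1}\mu^2\ge-2.$$
Suppose that the lemma fails, so that $\mu\ge k/r+1$ by (\ref{cong}). If $r=2$, the left side is at most $\frac13k^2-\frac12(k+2)^2<-2$. If $r=3$, it is at most $-\frac73$ for $k=1$, at most $-\frac{17}6$ for $k=2$, and at most $-\frac13k^2$ for $k\ge3$. Each case is a contradiction.
\end{proof}

\begin{coro}\label{weak}
Let $Y\to X$ be the blow-up of a point of index $3$. Then $A_Y$ is semiample and big, and the morphism $Y\to\bar Y$ to the anticanonical model is an isomorphism near $S_Y$.
\end{coro}

\begin{proof}
On $S_Y$, the class $A_Y=A_X-\frac13C$ has square $\frac16$. Its degree is $\frac12$ on $C$, and $\frac k3-\frac\mu2>0$ on any other irreducible curve. It is therefore ample on $S_Y$. Since $S_Y\in|A_Y|$, the class $A_Y$ is nef and big, hence semiample, and the curves on which it vanishes are disjoint from $S_Y$.
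\end{proof}

\subsection{Automorphisms}
By Lemma \ref{lattice}, the classes $\omega_1,\dots,\omega_5$ form a basis of a subgroup $(\Z/3)^5$ of $N_\Q/N$. We attach to $X$ the set
$$\Omega(X)=\{\omega_i-\omega_j\mid i\ne j\}\subset N^\vee/N.$$

\begin{lemm}\label{disc}
Every automorphism of $\tS$ preserves $\Omega(X)$. Every automorphism of $X$ is the identity on $S$.
\end{lemm}

\begin{proof}
The transcendental lattice of $\tS$ has odd rank $9$, so an automorphism $\sigma$ of $\tS$ acts on it by a sign (\cite{huy}, Corollary 3.3.5). It acts on $N^\vee/N$ by the same sign. This proves the first statement.

An automorphism of $X$ preserves $S$ (Lemma \ref{sections}), and the induced $\sigma$ permutes the $\omega_i$. From $\sigma(\omega_i)-\sigma(\omega_j)\equiv\pm(\omega_i-\omega_j)$ for all $i,j$, we see that the sign is $+$ and the permutation is trivial. So $\sigma$ is symplectic, fixes $A$ and all $\tC_i,D_i$, and at worst exchanges $G_1$ and $G_2$. Since $\Aut(\tS)$ acts faithfully on cohomology, $\sigma$ is either trivial or a symplectic involution with trace $20$ on $H^2(\tS,\Z)$. But symplectic involutions have eight fixed points, hence trace $6$ (\cite{huy}, \S15.1).
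\end{proof}

\section{Elementary transformations}

\subsection{Elementary transformation at a point}
Let $X$ be admissible and let $Y\to X$ be the blow-up of a point $p$ of index $3$, with exceptional divisor $F$. An {\em elementary transformation} at $p$ is a birational map $X\dra X'$, with $X'$ admissible, with the following property. For some point $p'\in X'$ of index $3$, with blow-up $Y'\to X'$ and exceptional divisor $F'$, the induced map $Y\dra Y'$ is an isomorphism in codimension $1$, and $F'\ne F$. The inverse map is then an elementary transformation at $p'$.

\begin{prop}\label{link}
In this situation, $Y\dra Y'$ is an isomorphism near $S_Y$, and
\begin{equation}\label{FF}
F+F'\sim6A_Y .
\end{equation}
The threefold $X'$ is determined by $(X,p)$, and it is not isomorphic to $X$.
\end{prop}

\begin{proof}
The threefolds $Y$ and $Y'$ have the same anticanonical model, so the first statement follows from Corollary \ref{weak}. The group $\Cl(S_Y)$ is freely generated by $A_Y$ and $C$. The curve $C'=F'\cap S_Y$ has the same degree and square as $C$, so its class is $C$ or $6A_Y-C$. Since $N^1(Y)$ injects into $N^1(S_Y)$, the first case would give $F'\equiv F$, hence $F'=F$ because $F$ is exceptional.

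So $G=F+F'-6A_Y$ is numerically trivial, and trivial on $S_Y$. The group $H^1(Y,G-S_Y)$ is dual to $H^2(Y,-G)$, which vanishes by the Kawamata--Viehweg theorem. By (\ref{res}), $G$ is effective, and (\ref{FF}) follows. In particular, $X'$ is the ample model of $A_Y+\frac13F'\equiv3A_Y-\frac13F$.

Assume now $p=p_5$. The threefolds $X$ and $X'$ define the same K3 surface $\tS$ and the same classes $\omega_1,\dots,\omega_4$. Since $C+C'$ is Cartier, $C$ and $C'$ pass through the same point of index $2$, so $D'_5=D_5$. On $\tS$, the pull-back of $C$ is $\tC_5+\frac12D_5$, and that of $A_Y$ is $A_X-\frac13\tC_5-\frac16D_5$. Hence
$$\tC'_5=6A_X-3\tC_5-2D_5\qquad\hbox{and}\qquad\omega'_5=2A_X-\tC_5 .$$
By (\ref{A0}), we get $\omega'_5\equiv-(\omega_1+\dots+\omega_5)$ modulo $N$. The element $\omega'_5-\omega_1$ of $\Omega(X')$ has five nonzero coordinates, so $\Omega(X')\ne\Omega(X)$. An isomorphism $X\to X'$ would induce an automorphism of $\tS$ taking $\Omega(X)$ to $\Omega(X')$, against Lemma \ref{disc}.
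\end{proof}

When the transformation exists, we write $X_p$ for $X'$.

\subsection{A contraction criterion}
All our admissible threefolds will be produced by the following lemma.

\begin{lemm}\label{contract}
Let $k\in\{1,2\}$. Let $(V,S)$ be a K3 pair with $2+k$ points of index $2$ and $5-k$ points of index $3$, such that $A$ is nef, $A^3=(2-k)/6$, and $\tS$ has Picard number $13$. Let $F_1,\dots,F_k$ be prime divisors other than $S$. Assume that
\begin{itemize}
\item[\rm(i)] the $C_i=F_i|_S$ are disjoint integral curves with $A\cdot C_i=\frac12$ and $C_i^2=-\frac32$, each containing exactly one singular point, of index $2$;
\item[\rm(ii)] $L=A+\frac13\sum F_i$ is nef;
\item[\rm(iii)] every curve in $V$ meets $S\cup F_1\cup\dots\cup F_k$.
\end{itemize}
Then there is a birational morphism $\eps:V\to X$ onto an admissible threefold, whose exceptional divisors are the $F_i$. These are the divisors extracted by the blow-ups of $k$ distinct points of index $3$.
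\end{lemm}

\begin{proof}
We have $L^3\ge L^2\cdot S=\frac13$. By the base-point-free theorem, $L$ defines a birational morphism $\eps:V\to X$ onto a normal threefold. On $F_i$, the classes $A$ and $L$ are nef and orthogonal, and $A^2\cdot F_i=\frac12$. By the Hodge index theorem, $L|_{F_i}\equiv0$, so $\eps(F_i)$ is a point $p_i$. It follows that $A_X$ is $\Q$-Cartier and ample, that $\eps^*A_X=L$, and that $A_X^3=\frac13$.

Set $S_X=\eps(S)$. Its inverse image is $S\cup\bigcup F_i$, which by (iii) contains all the curves contracted by $\eps$. Since $S$ has Picard number $k+1$, the only such curves in $S$ are the $C_i$. So the exceptional locus of $\eps$ is $\bigcup F_i$. Each $F_i$ has discrepancy $\frac13$, and $X$ is terminal. The pair $(X,S_X)$ is plt, because $(V,S)$ is, so $S_X$ is normal (\cite{km}, Proposition 5.51). By (i), the $p_i$ are therefore distinct points of type $A_2$ of $S_X$.

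Let $X^\sharp\to X$ be the local index-one cover at $p_i$. Its degree $m$ is divisible by $3$. The inverse image $S^\sharp$ of $S_X$ is a Cartier divisor in a Cohen--Macaulay threefold, and is smooth outside one point, hence normal. The cover $S^\sharp\to S_X$ is \'etale outside $p_i$, and the local fundamental group of $S_X$ has order $3$. So $m=3$ and $S^\sharp$ is smooth, hence $X^\sharp$ is smooth. Thus $(X,S_X)$ is a K3 pair, $p_i$ has index $3$, and $F_i$ is the divisor with discrepancy $\frac13$ over it.
\end{proof}

\subsection{Fibrations by curves of genus one}
Let $X$ be admissible. In this subsection, we denote by $p_0$ and $p_1$ any two distinct points of index $3$. Let $Z\to X$ be their blow-up, with exceptional divisors $F_0,F_1$, and set $C_i=F_i\cap S_Z$. The group $\Cl(S_Z)$ is freely generated by $A=A_Z$, $C_0$, and $C_1$, with
\begin{equation}\label{form}
A^2=0,\qquad A\cdot C_i=\tfrac12,\qquad C_i^2=-\tfrac32,\qquad C_0\cdot C_1=0 .
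\end{equation}
This form is nondegenerate, so $N^1(Z)$ injects into $N^1(S_Z)$.

\begin{lemm}\label{fibration}
The class $A_Z$ is semiample and defines a fibration $\pi:Z\to B$ onto a surface. The generic fiber has genus one, and $F_0$ and $F_1$ have the same degree $d\in\{1,3\}$ on it. The surface $S_Z$ is a union of fibers.
\end{lemm}

\begin{proof}
By Lemma \ref{sections}, there are sections $x,y,t$ of $A_X,2A_X,3A_X$ such that $x$ defines $S$, neither $y$ nor $t$ vanishes identically on $S$, and $t$ vanishes at $p_0$ and $p_1$. A section of $kA_X$ vanishes along $F_i$ to an order congruent to $k/3$ modulo $\Z$. So $x,y,t$ are sections of $A_Z,2A_Z,3A_Z$.

The curves cut out on $S$ by $y$ and $t$ are integral, because $h^0(S,A)=0$. By Lemma \ref{multi} and (\ref{cong}), their multiplicities $\mu_{p_i}$ are exactly $\frac23$ and $1$. Hence $y$ and $t$ cut out distinct integral curves on $S_Z$, and these are disjoint since $A^2=0$.

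We obtain a morphism $(x,y,t):Z\to\P(1,2,3)$. Its restriction to $F_i$ has degree $6A^2\cdot F_i=3$. Let $\pi$ be its Stein factorization. The genus of the generic fiber is given by adjunction.
\end{proof}

\begin{prop}\label{triangle}
Assume that $X$ has an elementary transformation at $p_1$. Then $X$ and $X_{p_1}$ both have an elementary transformation at $p_0$, and
$$(X_{p_1})_{p_0}\isom X_{p_0}.$$
\end{prop}

\begin{proof}
Call {\em model} a $\Q$-factorial terminal threefold, projective over $B$, with relatively numerically trivial canonical class, together with a birational map to $Z$ over $B$. Two models are isomorphic in codimension $1$ and are connected by flops over $B$, and flops preserve the analytic type of singularities (\cite{km}, \S3.8 and Chapter 6).

\smallskip\noindent{\it Step 1.} {\em These flops are isomorphisms near $S_Z$, and any prime divisor which does not dominate $B$ is numerically proportional to $A$.}

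Let $\Gamma\subset S_Z$ be an irreducible curve contracted by $\pi$. By (\ref{form}), its class is $aA+b(C_1-C_0)$ for some integers $a$ and $b$. Its square $-3b^2$ is at least $-2$, so $b=0$. Hence $G\cdot\Gamma=a\,G\cdot A^2\ge0$ for any effective divisor $G$, and $\Gamma$ is not a flopping curve. Since $S_Z$ is a union of fibers, it meets no flopping curve. The same argument applies after each flop.

A prime divisor other than $S_Z$ which does not dominate $B$ meets $S_Z$ along curves such as $\Gamma$. Its class is proportional to $A$ on $S_Z$, hence on $Z$.

In particular, every model forms a K3 pair with $S_Z$.

\smallskip\noindent{\it Step 2.} {\em The translation.}

Let $Z^-$ be the blow-up of $X_{p_1}$ at $p_0$ and $p'_1$, with exceptional divisors $F_0$ and $F_{-1}$. It has the same anticanonical ring as $Z$, so it is a model by Lemma \ref{fibration}. Relation (\ref{FF}) reads
$$F_1+F_{-1}\sim2F_0+6A.$$
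Let $\tau$ be the birational automorphism of $Z$ over $B$ which acts on the generic fiber as the translation by $\frac3d(F_1-F_0)$. It is an isomorphism in codimension $1$ and, by Step 1, induces an automorphism of $S_Z$. Set
$$F_2=\tau(F_{-1}),\qquad F_3=\tau(F_0).$$
On the generic fiber, $F_2\sim2F_1-F_0$ and $F_3\sim3F_1-2F_0$. By Step 1, this implies $F_3\ne F_1$, and $F_2\equiv2F_1-F_0+cA$ for some $c\in\Q$.

The curve $C_2=F_2|_{S_Z}$ is the image of $F_{-1}|_{S_Z}$ by $\tau$. It is therefore integral, with degree $\frac12$ and square $-\frac32$, and contains exactly one singular point, of index $2$. By (\ref{form}), we have $C_2^2=c-\frac{15}2$. So $c=6$ and $C_1\cdot C_2=0$: the curves $C_1$ and $C_2$ are disjoint.

\smallskip\noindent{\it Step 3.} {\em Contraction of $F_1$ and $F_2$.}

Run the minimal model program over $B$ for a small multiple of $F_1+F_2$. It contracts no divisor, because $F_1$ and $F_2$ are generically finite over $B$. It ends with a model $Z'$ on which $F_1+F_2$ is relatively nef. We claim that $L=A+\frac13(F_1+F_2)$ is nef on $Z'$.

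By Corollary \ref{weak}, $A+\frac13F_1$ is semiample on $Z$, and $A+\frac13F_{-1}$ is semiample on $Z^-$. Applying $\tau$, we see that $A+\frac13F_2$ is also semiample on some model. On $Z'$, the stable base loci of $A+\frac13F_1$ and $A+\frac13F_2$ are therefore contained in finitely many fibers over $B$.

Let $\Gamma\subset Z'$ be an irreducible curve. If it lies in a fiber, $L\cdot\Gamma\ge0$ by the choice of $Z'$. Otherwise, it meets $S_Z$. Since $C_1\cap C_2=\varnothing$, we can then write $\{1,2\}=\{i,j\}$ with $\Gamma\not\subset F_j$, and
$$L\cdot\Gamma\ge(A+\tfrac13F_i)\cdot\Gamma\ge0.$$
This proves the claim. Condition (iii) of Lemma \ref{contract} holds because $A,F_1,F_2$ span $N^1(Z')$. We can thus contract $F_1$ and $F_2$ to obtain an admissible threefold $X^*$.

\smallskip\noindent{\it Step 4.} {\em Conclusion.}

Up to isomorphisms in codimension $1$, the threefolds $X$, $X^*$, and $X_{p_1}$ are obtained from $Z$ by contracting $\{F_0,F_1\}$, $\{F_1,F_2\}$, and, via $\tau$, $\{F_2,F_3\}$. In the last case, $F_3$ is the divisor over $p_0$. Since $F_2\ne F_0$ and $F_3\ne F_1$, the maps $X\dra X^*$ and $X_{p_1}\dra X^*$ are both elementary transformations at $p_0$.
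\end{proof}

\section{The Fano threefold $X$}\label{constr}

We now construct admissible threefolds with one elementary transformation.

\subsection{The hypersurface $\bar Y$}\label{hyper}
Let $\P=\P(1,2,3,3,4)$, with coordinates $x,y,z,z',w$. On the sextic $Q\subset\P$ with equation
$$q=zz'-yw=0,$$
we have rational sections $v=z'/y=w/z$ and $v'=z/y=w/z'$ of $\cO(1)$. For $0\le i,j\le3$, the section $y^3v^iv'^j$ is the restriction to $Q$ of the monomial
\begin{equation}\label{mono}
w^jz'^{\,i-j}y^{3-i}\quad\hbox{if }i\ge j,\qquad w^iz^{j-i}y^{3-j}\quad\hbox{if }i\le j.
\end{equation}

Let $\phi(x,v,y)$ and $\phi'(x,v',y)$ be forms of degree $3$ on $\P(1,1,2)$ in which the coefficients of $v^3$ and $v'^3$ are nonzero. Let $a$ be a form of degree $6$ on $\P$. We consider the hypersurface $\bar Y\subset\P$ of degree $12$ with equation
\begin{equation}\label{eq}
f=y^3\bigl(\phi(x,v,y)-z\bigr)\bigl(\phi'(x,v',y)-z'\bigr)+aq=0,
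\end{equation}
where the first term is turned into a polynomial by (\ref{mono}). It contains the images $\bar F$ and $\bar F'$ of the morphisms $\P(1,1,2)\to\P$ given by
\begin{equation}\label{param}
(x,v,y)\mapsto(x,y,\phi,vy,v\phi),\qquad(x,v',y)\mapsto(x,y,v'y,\phi',v'\phi').
\end{equation}
The monomial $w^3$ appears in $f$, so $\bar Y$ contains neither component of $Q\cap\{y=0\}$. Hence $Q$ cuts out $\bar F+\bar F'$ on $\bar Y$.

Where $y$ or $z$ is nonzero, we recover $v$ from the image point. So the first map in (\ref{param}) is an embedding, even on affine cones, except over the point $o=(1,0,0,0,0)$. We set $\bar S=\bar Y\cap\{x=0\}$ and $C=\bar F\cap\bar S\isom\P(1,2)$.

\subsection{Singularities}

\begin{lemm}\label{sing}
For general $(\phi,\phi',a)$, the surface $\bar S$ is quasismooth, and the singular points of $\bar Y\setminus\bar S$ are nodes lying on $\bar F$.
\end{lemm}

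\begin{proof}
Fix $\phi$. As $\phi'$ and $a$ vary, the hypersurfaces (\ref{eq}) fill a dense open subset of a linear system $\Lambda$. Modulo multiples of $q$, set
$$g=y^3\bigl(\phi(x,z'/y,y)-z\bigr),\qquad h=z^3\bigl(\phi(x,w/z,y)-z\bigr).$$
Then $\Lambda$ contains $h$, $x^3g$, $zg$, $z'g$, and all multiples of $q$ of degree $12$. The forms $q,g$ generate the ideal of $\bar F$ where $y\ne0$, and $q,h$ generate it where $z\ne0$. On $\{y=z=0\}$, the forms $g$ and $h$ are nonzero multiples of $z'^3$ and $w^3$.

It follows that, in $\{x\ne0\}\setminus\{o\}$, the base scheme of $\Lambda$ is the smooth surface $\bar F$. By Bertini's theorem, a general member is smooth there outside $\bar F$. On $\bar F$, its differential is a section of the conormal bundle with simple zeros, and these zeros are nodes. At $o$, the first term of (\ref{eq}) vanishes to order at least $3$, so $o$ is a node with tangent cone $q=0$.

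Now restrict to $\{x=0\}$, where $\phi=\lambda v^3+\gamma vy$. A base-point of $\Lambda$ lies on $Q$. If $z\ne0$, it is on $C$. If $z=0$, then $h=0$ gives $w=0$, and $z'g=0$ gives $z'^2(\lambda z'^2+\gamma y^3)=0$; so $y\ne0$ and $g=0$, and the point is again on $C$. Thus the base locus is $C$.

At points of $C$ where $z\ne0$, the differentials of $z^2q$ and $h$ are independent, so being singular at such a point imposes two conditions. At the finitely many other points of $C$, the differential of $y^3q$ is nonzero. A general $\bar S$ is therefore quasismooth.
\end{proof}

The singular locus of $\P$ consists of the lines $\P(2,4)$ and $\P(3,3)$. Since $w^3$ and $z^4$ appear in $f$ and $\bar S$ is quasismooth, $\bar Y$ meets them in three points of type $\frac12(1,1,1)$ and four points of type $\frac13(1,1,2)$. At each of them, $x$ is a local coordinate of weight $1$. By adjunction, $A=\cO(1)$, $A^3=\frac16$, and $\bar S$ is a K3 surface with Du Val singularities. The only singular point on $C$ is $(0,1,0,0,0)$, and we have $A\cdot C=\frac12$ and $C^2=-\frac32$.

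\subsection{The Picard number}
From now on, {\em very general} means that the coefficients of $\phi$, $\phi'$, and $a$ are algebraically independent over $\Q$.

\begin{lemm}\label{picard}
For very general $(\phi,\phi',a)$, the minimal resolution $\tS$ of $\bar S$ has Picard number $13$.
\end{lemm}

\begin{proof}
The eleven exceptional curves, $A$, and $C$ are independent. Projective K3 surfaces with Picard number at least $14$ form countably many families of dimension at most $6$, and very general parameters are all conjugate under $\Aut(\C)$. So it is enough to show that our surfaces have at least $7$ moduli.

The restrictions of $\phi,\phi',a$ to $\{x=0\}$ depend on $2+2+5=9$ parameters. These are determined by the embedded pair $(\bar S,C)$: the curve $C$ gives $\phi$, the residual curve in $Q\cap\bar S$ gives $\phi'$, and the equation then gives $a$.

The monomials $y^3,z'^2,zz',z^2$ are independent on $C$, so $q$ is the only sextic in $y,z,z',w$ vanishing on $C$. An isomorphism between two triples $(\bar S,A,C)$ therefore comes from an automorphism of $\P(2,3,3,4)$ which preserves $\{q=0\}$. Up to the exchange of $z$ and $z'$, such an automorphism is diagonal, and they form a group of dimension $2$. Finally, a given K3 surface comes from at most countably many such triples. There are thus at least $9-2$ moduli.
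\end{proof}

\subsection{The two contractions}

\begin{prop}\label{exist}
For very general $(\phi,\phi',a)$, there is an elementary transformation $X\dra X'$ between admissible threefolds such that $\bar Y$ is the anticanonical model of the two blow-ups, and $\bar F$ and $\bar F'$ are the images of the exceptional divisors.
\end{prop}

\begin{proof}
Recall that a smooth surface germ through a threefold node has class $\pm1$ in the local class group, according to the ruling of the tangent cone to which its tangent plane belongs. On the small resolution where this class is positive, its strict transform is isomorphic to it. It meets the exceptional curve at the point corresponding to its tangent plane.

At a node other than $o$, the surface $\bar F$ is smooth. At $o$, it has three smooth branches, one for each root $v_i$ of $\phi(1,v,0)$. Their tangent planes $\{z'=v_iy,\ w=v_iz\}$ are distinct and belong to the same ruling. So
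$$Y=\Proj_{\bar Y}\bigoplus_{n\ge0}\cO_{\bar Y}(n\bar F)$$
is a projective small resolution of all the nodes. The strict transform $F$ of $\bar F$ is relatively ample and isomorphic to $\P(1,1,2)$.

We apply Lemma \ref{contract} to the K3 pair $(Y,\bar S)$, with $k=1$. Condition (i) was checked above. The class $A+\frac13F$ has degree $0$ on $C$, hence on all curves in $F$, and (ii) follows. A curve disjoint from $\bar S$ lies over a node, hence meets $F$, which is (iii). So $F$ contracts and we obtain an admissible threefold $X$. Equation (\ref{eq}) is symmetric, so $\bar F'$ gives in the same way an admissible threefold $X'$.
\end{proof}

\section{The birational models of $X$}

\subsection{Maximal singularities}
Let $X$ be admissible and let $\cM\equiv nA$ be a linear system of positive dimension with no fixed component. Restricting to $S$, we see that $n$ is a positive integer. A divisor $E$ over $X$ is a {\em maximal singularity} if $\mult_E\cM$ is greater than $n$ times the discrepancy of $E$. We use three standard results.
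\begin{itemize}
\item Let $V$ be a Mori fiber space. There is a very ample linear system on $V$ with the following property: any birational map from a Fano threefold to $V$ for which the strict transform of this system has no maximal singularity is an isomorphism (\cite{co1}, Theorem 4.2).
\item If there is a maximal singularity, there is one which is extracted by an extremal divisorial contraction (\cite{co1}, Proposition 2.10). If its center contains a quotient singularity, this contraction is the blow-up of that point in the sense of \S\ref{nota} (\cite{kaw}).
\item If a smooth point is the center of a maximal singularity, the intersection of two general members of $\cM$ has multiplicity $>4n^2$ there (\cite{co2}, Corollary 3.4).
\end{itemize}
For a point $p$ of index $3$, with exceptional divisor $F$, we set
$$e_p=\mult_F\cM-n/3.$$

\begin{lemm}\label{max}
{\rm(a)} If $\cM$ has a maximal singularity, then $e_p>0$ for some point $p$ of index $3$.

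{\rm(b)} For distinct points $p_0,p_1$ of index $3$, we have $e_{p_0}+e_{p_1}\le0$.

{\rm(c)} After an elementary transformation at $p$, the strict transform of $\cM$ satisfies $n'=n-6e_p$ and $e_{p'}=-e_p$.
\end{lemm}

\begin{proof}
(a) Let $M_1,M_2$ be general members of $\cM$, so that $A\cdot M_1\cdot M_2=n^2/3$. A curve in the smooth locus of $X$ has degree at least $1$, so $\cM$ cannot have multiplicity $>n$ along it.

By Lemma \ref{sections}, $|6A|$ defines a finite morphism. A general member through a given smooth point therefore contains no component of $M_1\cdot M_2$. So this cycle has multiplicity at most $2n^2$ at that point.

At a point $p$ of index $2$, with exceptional divisor $F$, Lemma \ref{multi} gives $\mult_F\cM\le\mu_p(M_1|_S)\le n/2$. Only the points of index $3$ remain.

(b) On the blow-up $Z$ of both points, the strict transform of $\cM$ has class $nA_Z-e_{p_0}F_0-e_{p_1}F_1$. Its product with $A_Z^2$ is $-\frac12(e_{p_0}+e_{p_1})$, and $A_Z$ is nef by Lemma \ref{fibration}.

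(c) By (\ref{FF}), we have $nA_Y-e_pF\equiv(n-6e_p)A_Y+e_pF'$.
\end{proof}

\subsection{The six models}

\begin{theo}\label{six}
Let $X$ be the threefold of Proposition \ref{exist}, or any admissible threefold with at least one elementary transformation. Up to isomorphism, the Mori fiber spaces birational to $X$ are
$$X,\ X_{p_1},\ X_{p_2},\ X_{p_3},\ X_{p_4},\ X_{p_5}.$$
These are six pairwise nonisomorphic quasismooth Fano threefolds. In particular, $X$ is solid.
\end{theo}

\begin{proof}
By Proposition \ref{triangle}, $X$ has an elementary transformation at each $p_i$. The points of index $3$ of $X_{p_i}$ are $p'_i$ and the $p_j$ with $j\ne i$. The transform of $X_{p_i}$ at $p'_i$ is $X$ and, by the same proposition, its transform at $p_j$ is isomorphic to $X_{p_j}$. So our list is stable under elementary transformations, and any two of its members are related by one. By Proposition \ref{link}, no two are isomorphic.

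Let $X\dra V$ be a birational map to a Mori fiber space, and let $\cM$ be the strict transform of the very ample system above. As long as there is a maximal singularity, Lemma \ref{max} provides an elementary transformation that lowers the positive integer $n$. We eventually reach a member of the list on which there is none, and this member is isomorphic to $V$.
\end{proof}

\subsection{The group $\Bir(X)$}

\begin{theo}\label{free}
Let $X$ be the threefold of Proposition \ref{exist}. Its six models have no nontrivial automorphisms, and $\Bir(X)$ is a free group of rank $10$.
\end{theo}

\begin{proof}
By Lemma \ref{disc}, an automorphism of one of the models fixes the points of index $3$. By Proposition \ref{link}, it then acts on all its elementary transforms. So the six automorphism groups are isomorphic. They are linear algebraic groups, and they are finite because $X$, being solid, is not ruled.

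An automorphism $\alpha$ of $X$ acts on $\bar Y$ and on the normalization $\P(1,1,2)$ of $\bar F$. There it fixes $C$ pointwise, hence has the form
$$(x,v,y)\mapsto(cx,\ v+bx,\ y+x\ell(x,v)),$$
with $\ell$ linear. It also permutes the three points $(1,v_i,0)$ over $o$, the only nonnormal point of $\bar F$. No nontrivial affine map permutes three general points of the line, so $c=1$ and $b=0$, and then $\ell=0$. Thus $\alpha$ fixes pointwise both $\bar S$ and $\bar F$, which are transverse at a general point of $C$. Having finite order, it is the identity.

Consider the graph whose vertices are the birational maps from $X$ to Mori fiber spaces, up to isomorphism of the target, and whose edges are the elementary transformations. It is connected, by the proof of Theorem \ref{six}.

Take a path without backtracking, and a very ample system on its first vertex. There, all $e_p$ are negative. By Lemma \ref{max}, the first step increases $n$ and creates a point with $e_{p'}>0$, so the other four points again have $e_p<0$. By induction, $n$ increases at every step, and the path is not closed. The graph is therefore a tree.

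The group $\Bir(X)$ acts on this tree with trivial vertex stabilizers. It inverts no edge, since adjacent vertices are nonisomorphic threefolds. The quotient is the complete graph on six vertices, whose fundamental group is free of rank $15-6+1=10$.
\end{proof}

\section{The equations of the other models}

Four of the six models were obtained indirectly. We now show that they are given by the construction of \S\ref{constr} as well.

\begin{prop}\label{normal}
Let $X\dra X'$ be any elementary transformation between admissible threefolds. The common anticanonical model $\bar Y$ of the two blow-ups has an equation of the form {\rm(\ref{eq})}.
\end{prop}

\begin{proof}
We keep the notation of Proposition \ref{link}.

\smallskip\noindent{\it Step 1.} {\em The threefold $\bar Y$ is a hypersurface of degree $12$ in $\P$.}

Let $x,y$ be sections of $A_Y,2A_Y$ as in the proof of Lemma \ref{fibration}, and let $\Gamma$ be the integral curve $\{x=y=0\}$. On $\tS$, its strict transform has class $2A_X$ minus a combination of exceptional curves. Each $p_i$ lowers the square $\frac43$ of $2A_X$ by at least $\frac23$, and the result is at least $-2$. So equality holds everywhere: the strict transform is a smooth rational curve which meets each $\tC_i$ once, and meets no other exceptional curve.

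Thus $\Gamma\isom\P^1$ contains the four points of index $3$ of $Y$ and no point of index $2$. The $\Q$-divisor $A_Y|_\Gamma$ has degree $\frac13$ and has the same fractional part at these four points, which must be $\frac13$. The round-down of $kA_Y|_\Gamma$ has degree $4\lfloor k/3\rfloor-k$, and the section ring is
$$\C[z,z',w]/(w^3-h_4(z,z')),$$
where $z,z',w$ have degrees $3,3,4$, and the quartic $h_4$ defines the four points. Since $H^1(Y,kA)$ and $H^1(S_Y,kA)$ vanish for all $k$, this ring is the quotient of the anticanonical ring of $Y$ by the regular sequence $(x,y)$. The claim follows.

\smallskip\noindent{\it Step 2.} {\em The sextic.}

The curve $\Gamma$ avoids the vertex of $F\isom\P(1,1,2)$. So $x$ and $y$ restrict to two members of a system of coordinates $(x,v,y)$ on $F$. By Lemma \ref{multi}, $z$ and $z'$ are independent on $C$, hence span the forms $v^3,vy$. Moreover, $w$ does not vanish at the point $\Gamma\cap C$. After adding a multiple of $y^2$ to $w$ and changing $z,z'$ linearly, we have on $C$
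$$z'=vy,\qquad z=\lambda v^3+\gamma vy,\qquad w=vz,$$
with $\lambda\ne0$. As in Lemma \ref{picard}, $zz'-yw$ is the only sextic on $S_Y$ that vanishes on $C$.

By (\ref{FF}), there is a sextic $q$ with divisor $F+F'$, and we may take $q\equiv zz'-yw$ modulo $x$. Adding multiples of $x$ to $y,z,z',w$, we reduce it to $q=zz'-yw+cx^6$. On the curve $\{y=0\}$ of $F$, we get $zz'=-cx^6$, where $z$ contains the monomial $v^3$. This forces $c=0$, and $z'=0$ on that curve. After adding a multiple of $x$ to $v$, we have $z'=vy$ and $w=vz$ on $F$. So $F$ maps to $\P$ as in (\ref{param}), with $\phi=z|_F$.

\smallskip\noindent{\it Step 3.} {\em The equation.}

On $F'$, the section $y$ is again a coordinate and $zz'=yw$, so $y$ divides $z$ or $z'$. The sextic $q$ vanishes at the two points $\{z=0\}$ and $\{z'=0\}$ of $\Gamma$. Each of $C$ and $C'$ meets $\Gamma$ at one point, and $C$ contains the second. So $C'$ contains the first, and $y$ divides $z$ on $F'$. Hence $F'$ also maps to $\P$ as in (\ref{param}), with $\phi'=z'|_{F'}$.

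The equation of $\bar Y$ and the first term of (\ref{eq}) now have the same divisor on the normal variety $Q$. They are therefore proportional modulo $q$.
\end{proof}

\begin{theo}\label{same}
Let $X$ be the threefold of Proposition \ref{exist}. Each of its six models is obtained by the construction of \S\ref{constr} from very general parameters. In particular, they are deformation equivalent.
\end{theo}

\begin{proof}
Let $H=\Aut(\P)$, a connected group. Let $\cW\subset|\cO_\P(12)|$ be the closure of the set of $H$-translates of the hypersurfaces (\ref{eq}). It is irreducible and defined over $\Q$. Let $\bar Y_i$ be the anticanonical model of the blow-up of $X$ at $p_i$. By Proposition \ref{normal}, its anticanonical embeddings form an $H$-orbit $O_i\subset\cW$. The stabilizers are finite, because $\bar Y_i$ is not ruled.

The threefolds $X$ and $\bar Y_i$ are obtained from each other by blow-ups, small modifications, and contractions. They can therefore be defined over the same algebraically closed subfields of $\C$. Let $\delta$ be the least transcendence degree of such a field.

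Let $\cW_i$ be the smallest subvariety defined over $\overline\Q$ that contains $O_i$. This orbit is a generic point of the rational quotient of $\cW_i$ by $H$, so $\dim\cW_i=\delta+\dim H$. This number does not depend on $i$. One of the $\bar Y_i$ is the very general hypersurface from which we started, hence $\cW_i=\cW$ for all $i$.

Each $O_i$ thus contains a generic point of $\cW$. So $\bar Y_i$ is conjugate to $\bar Y$ under $\Aut(\C)$, and has an equation (\ref{eq}) with very general parameters. The two threefolds attached to this equation by Proposition \ref{exist} are $X$ and $X_{p_i}$, and the symmetry of (\ref{eq}) exchanges their roles. Finally, the construction spreads out to a family over a dense open subset of the parameter space, defined over $\overline\Q$, and this subset contains all very general parameters.
\end{proof}

Let $J(X)$ be the intermediate Jacobian of the smooth threefold obtained from $X$ by blowing up the points of index $3$, then those of index $2$.

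\begin{coro}\label{torelli}
The six models have isomorphic principally polarized intermediate Jacobians. In particular, a very general member $X$ of our family is not determined by $J(X)$.
\end{coro}

\begin{proof}
By the proof of Theorem \ref{same}, each transformation $X\dra X_{p_i}$ is as in Proposition \ref{exist}. The two smooth threefolds are then small resolutions of the same nodal threefold. They become isomorphic after blowing up smooth rational curves, and this does not change the intermediate Jacobian.
\end{proof}

\begin{thebibliography}{DGO}

\bibitem[AO]{ao} H. Ahmadinezhad, T. Okada, Birationally rigid Pfaffian Fano 3-folds, {\it Algebr. Geom.} {\bf5} (2018), 160--199.

\bibitem[BL]{bl} J. Blanc, S. Lamy, Weak Fano threefolds obtained by blowing-up a space curve and construction of Sarkisov links, {\it Proc. London Math. Soc.} {\bf105} (2012), 1047--1075.

\bibitem[CG]{cg} I. Cheltsov, M. Grinenko, Birational rigidity is not an open property, {\it Bull. Korean Math. Soc.} {\bf54} (2017), 1485--1526.

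\bibitem[CP1]{cp1} I. Cheltsov, J. Park, Weighted Fano threefold hypersurfaces, {\it J. Reine Angew. Math.} {\bf600} (2006), 81--116.

\bibitem[CP2]{cp2} I. Cheltsov, J. Park, Birationally rigid Fano threefold hypersurfaces, {\it Mem. Amer. Math. Soc.} {\bf246} (2017).

\bibitem[C1]{co1} A. Corti, Factoring birational maps of threefolds after Sarkisov, {\it J. Algebraic Geom.} {\bf4} (1995), 223--254.

\bibitem[C2]{co2} A. Corti, Singularities of linear systems and 3-fold birational geometry, in {\it Explicit birational geometry of 3-folds}, London Math. Soc. Lecture Note Ser. {\bf281}, 2000, 259--312.

\bibitem[CM]{cm} A. Corti, M. Mella, Birational geometry of terminal quartic 3-folds, I, {\it Amer. J. Math.} {\bf126} (2004), 739--761.

\bibitem[CPR]{cpr} A. Corti, A. Pukhlikov, M. Reid, Fano 3-fold hypersurfaces, in {\it Explicit birational geometry of 3-folds}, London Math. Soc. Lecture Note Ser. {\bf281}, 2000, 175--258.

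\bibitem[DGO]{dgo} T. Duarte Guerreiro, T. Okada, A survey on birational rigidity of threefold weighted complete intersections, arXiv:2508.13025.

\bibitem[H]{huy} D. Huybrechts, {\it Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[K]{kaw} Y. Kawamata, Divisorial contractions to 3-dimensional terminal quotient singularities, in {\it Higher-dimensional complex varieties (Trento, 1994)}, de Gruyter, 1996, 241--246.

\bibitem[KM]{km} J. Koll\'ar, S. Mori, {\it Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[O1]{ok1} T. Okada, Birational Mori fiber structures of $\Q$-Fano 3-fold weighted complete intersections, {\it Proc. London Math. Soc.} {\bf109} (2014), 1549--1600; part II, arXiv:1310.5320.

\bibitem[O2]{ok2} T. Okada, $\Q$-Fano threefolds with three birational Mori fiber structures, arXiv:1405.2415.

\bibitem[R]{reid} M. Reid, Graded rings and birational geometry, in {\it Proceedings of the algebraic geometry symposium (Kinosaki, 2000)}, 1--72.

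\bibitem[SD]{sd} B. Saint-Donat, Projective models of K-3 surfaces, {\it Amer. J. Math.} {\bf96} (1974), 602--639.

\bibitem[T1]{ta1} H. Takagi, Key varieties for prime $\Q$-Fano threefolds related with $\P^2\times\P^2$-fibrations. Part II, arXiv:2111.14328.

\bibitem[T2]{ta2} H. Takagi, Key variety construction of Sarkisov links for prime $\Q$-Fano threefolds of codimension four associated to Type ${\rm II}_2$ projections, arXiv:2604.12698.

\end{thebibliography}

\end{document}
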